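\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Quasipatterns of the Swift--Hohenberg equation for every small parameter value, and far from onset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasiperiodic solutions of the steady Swift--Hohenberg equation in the plane that are invariant under the rotation by $\pi/q$, $q\ge4$. They were known to exist for an asymptotically full set of small values of the parameter $\lambda$. We construct them for every small $\lambda>0$, with a wave number exponentially close to $1$, and for every transcendental $\lambda>0$. For all $\lambda>0$ outside a set of Hausdorff dimension zero, the spectrum can be taken in the undilated quasilattice. The solutions have Gevrey regularity.
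\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary states of the planar Swift--Hohenberg equation, that is, the solutions of
\begin{equation}\label{SH}
(1+\Delta)^2u-\lambda u+u^3=0,\qquad u:\R^2\to\R .
\end{equation}
We look for \textbf{quasipatterns}: quasiperiodic solutions with a rotational symmetry of order $2q\ge8$, like those seen in the Faraday experiment \cite{EF}. Their wave vectors accumulate on the critical circle, which produces small divisors.

Iooss and Rucklidge \cite{IR} studied the formal series in $\sqrt\lambda$ and derived from it approximate solutions with exponentially small error. Braaksma, Iooss and Stolovitch \cite{BIS} stated that a true solution exists for all small $\lambda>0$. Their proof has a gap, which they acknowledged in an erratum and in \cite{BIS2}. The expansion used there for the eigenvalues of the reduced blocks is not uniform in the wave vector. In fact the central block has zero and negative eigenvalues, as (\ref{blocks}) below shows.

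In \cite{BIS2} the same authors used a Nash--Moser scheme to obtain solutions of Sobolev regularity for a set of small parameters of asymptotically full measure. To our knowledge this is the strongest existing result on these solutions; see \cite{BI,IR2} for other equations and other quasilattices. Melbourne, Rademacher, Rink and Zelik \cite{MRRZ} treat every $\lambda>0$, but their solutions depend on time.

Here we show that \textbf{no small value of $\lambda$ has to be excluded} if the wave number may move by an exponentially small amount. We also show that \textbf{$\lambda$ need not be small}.

\subsection{Main results and sketch of the proof}

Identify $\R^2$ with $\C$. Let $\Sigma=\{k_j=e^{i\pi(j-1)/q}:1\le j\le2q\}$, and let $\Gamma=\mathbb Z[e^{i\pi/q}]$ be the quasilattice that it generates. The \emph{length} $N_k$ of $k\in\Gamma$ is the least number of elements of $\Sigma$ with sum $k$. The space $\mathcal H_s$ of \cite{IR,BIS} consists of the series $\sum_\Gamma U(k)e^{ik\cdot\mathbf x}$ with $\sum(1+N_k^2)^s|U(k)|^2<\infty$. We use the Banach algebra norms
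\[
|U|_\gamma=\sum_{k\in\Gamma}|U(k)|e^{\gamma\sqrt{N_k}} .
\]
A \emph{quasipattern of wave number $\kappa>0$} is a solution of (\ref{SH}) of the form
\[
u(\mathbf x)=\sum_{k\in\Gamma}U(k)e^{i\kappa k\cdot\mathbf x},
\]
where $U$ is real and invariant under the rotation by $\pi/q$, $U(k_1)\ne0$, and $|U|_1<\infty$. If $\kappa\in\Gamma$, then $\kappa\Gamma\subset\Gamma$ and $N_{\kappa k}\le N_\kappa N_k$, so $u$ itself lies in every $\mathcal H_s$. We write the formal solution of \cite{IR} as $\sum_{i\ge0}\lambda^{i+1/2}v_i$.

\begin{theorem}\label{T1}
Let $q\ge4$. There are $\lambda_0,c>0$ such that, for every $\lambda\in(0,\lambda_0)$, equation (\ref{SH}) has a quasipattern whose wave number $\kappa_\lambda$ and profile $U_\lambda$ satisfy
\[
|\kappa_\lambda-1|\le\exp(-\lambda^{-c}),\qquad
\Big|U_\lambda-\sum_{i<n}\lambda^{i+1/2}v_i\Big|_1\le C_n\lambda^{n+1/2}\quad\text{for all }n .
\]
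Moreover:

(i) $\kappa_\lambda=1$ outside a set whose intersection with $(0,t)$ has measure at most $\exp(-t^{-c})$, for all $t<\lambda_0$;

(ii) $\kappa_\lambda\in\Gamma$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{theorem}\label{T2}
Let $q\ge4$. There is an open set containing $(0,\lambda_0)$ and every positive transcendental number such that, for each $\lambda$ in it, (\ref{SH}) has quasipatterns for a set of wave numbers of positive measure. For all $\lambda\in(0,\infty)$ outside a set of Hausdorff dimension zero, (\ref{SH}) has a quasipattern belonging to $\bigcap_s\mathcal H_s$.
\end{theorem}

\begin{remark}
There is no quasipattern for $\lambda\le0$: multiply (\ref{SH}) by $u$ and average. So existence is undecided only on a closed countable set of algebraic numbers $\lambda\ge\lambda_0$. We do not prove that $\kappa_\lambda=1$ is possible for every small $\lambda$. That assertion of \cite{BIS} remains open.
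\end{remark}

The proof is a multiscale Newton scheme of the kind introduced by Craig and Wayne \cite{CW} and Bourgain \cite{Bo}, with one contraction at each step as in \cite{BBP}. The use of Cartan's estimate and semialgebraic sets comes from \cite{BGS,Bo}. A multiscale analysis in a planar momentum space appears in \cite{KS}.

Such a scheme needs a sublinear bound for the number of resonant points in a ball of $\Gamma$, and here the ratios of the frequencies cannot be varied. We use the determinant method of Bombieri and Pila \cite{BP} to put the resonant points on a few algebraic curves. Each curve carries few of them, because the formal dispersion curve is not algebraic (Lemma \ref{nonalg}) and Cartan's estimate propagates this fact to all scales.

A second difficulty is that translations give a kernel for all parameter values. We factor it out of a determinant and show that the remaining factor varies with $\lambda$ and with $\kappa$ (Lemma \ref{nondeg}). The excluded parameters are then rare on \emph{every} horizontal and vertical line, and both theorems follow.

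\section{Analysis of the differential}

\subsection{Setting}

Let $d$ be the rank of $\Gamma$, which is Euler's function of $2q$. For $x\in\C^2$ put $B(x,R)=\{x+k:k\in\Gamma,\ N_k\le R\}$, where $\Gamma\subset\R^2\subset\C^2$. This set has $O(R^d)$ points. The Galois conjugates of $k$ have modulus at most $N_k$, so
\begin{equation}\label{liou}
|k|\ge N_k^{-d}\qquad(k\in\Gamma\setminus\{0\}).
\end{equation}
By Kronecker's theorem, $\Gamma$ meets the unit circle exactly in $\Sigma$.

\begin{lemma}\label{circles}
A circle contains finitely many points of $\Gamma$. For a fixed circle there is $C$ such that, for large $R$ and all $x\in\R^2$, at most $R^{1/20}$ points of $B(x,R)$ lie within distance $R^{-C}$ of it.
\end{lemma}

Let $g(r)=\exp(-\sqrt{\log^+(1/r)})$. Denote by $\fl(E)$ and $\fm(E)$ the infima of $\sum r_i$ and of $\sum g(r_i)$ over countable covers of $E$ by sets of diameters $r_i$. If $\fm(E)<1/e$, then $\fl(E)\le\fm(E)$. If $\fm(E)=0$, then $E$ has Hausdorff dimension zero. A \emph{curve} will be the zero set in $\C^2$ of a nonconstant polynomial of degree at most $D:=80d$.

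\begin{lemma}[Cartan estimates]\label{cartan}
There is $c>0$ such that the following holds for $0<r\le1/4$ and $T,X\ge1$.

(i) Let $v\le0$ be subharmonic for $|z-z_0|<4r$, with $v\ge-T$ at some point of $|z-z_0|<r$. Then $\fm\{|z-z_0|<r:v<-XT\}\le c^{-1}e^{-c\sqrt X}$.

(ii) Let $Z$ be a curve, and let $v\le0$ be plurisubharmonic on a ball $\Omega$ of radius $r$ with centre $z_0\in Z$. If $\fl\{z\in Z\cap\Omega:v<-T\}<cr$, then
\[
\fm\{z\in Z:|z-z_0|<cr,\ v<-XT\}\le c^{-1}e^{-c\sqrt X}.
\]
\end{lemma}

Both lemmas are proved in the appendix. We apply the second through the following one.

\begin{lemma}\label{psh}
Let $\mathsf A(z):\C^n\to\ell^2$ be holomorphic, with least singular value $\fs(z)$. Suppose that $\|\mathsf A(z)-\mathsf A_0\|\le b/(2n)$, where $b\le1/2$ and $\mathsf A_0$ has at most $m$ singular values below $b$. Then either $\fs\ge b/2$ everywhere, or there is a plurisubharmonic $v\le0$ with $m\log\fs-2\le v\le\log\fs$.
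\end{lemma}

\begin{proof}
Assume that $\mathsf A_0$ has a singular value below $b$, and let $\varpi$ be the product of those that are at least $b$. Take $v=\log\|\wedge^n\mathsf A(z)\|-\log\varpi-1$. The logarithm of each large singular value changes by at most $1/n$, and the small ones stay below $1$.
\end{proof}

\subsection{Formal computation}

We identify functions with their Fourier coefficients, so products are convolutions. Symbols and cut-offs act pointwise, and $\Pi$ is the cut-off to $\Gamma\setminus\Sigma$. Put $\sigma=\kappa^2-1$, $p=(\lambda,\sigma)$ and $\theta^2=\theta_1^2+\theta_2^2$. Equation (\ref{SH}) becomes
\[
F(U,p):=PU+U^3=0,\qquad P(\theta)=((1+\sigma)\theta^2-1)^2-\lambda .
\]
Its differential is $Hu=Pu+V*u$ with $V=3U^2$. We let $H$ act on every coset $\theta+\Gamma\subset\C^2$, and write $H(\eta)$ when $P$ is replaced by $P(\cdot+\eta)$. All our potentials $V$ are even, so $H$ is symmetric for $\langle u,v\rangle=\sum u(x)v(x)$.

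Fix $p_*=(\lambda_*,\sigma_*)$ with $\sigma_*=\sqrt{\lambda_*}$, where \textbf{either $\lambda_*=0$ or $\lambda_*>0$ is transcendental}. At this point the symbol is
\[
P_*(\theta)=(1+\sigma_*)^2(\theta^2-1)(\theta^2-\rho),\qquad\rho=\frac{1-\sigma_*}{1+\sigma_*}\in(-1,1].
\]
Thus $\rho$ is $1$ or transcendental, and $P_*$ has no zero on $\Gamma\setminus\Sigma$.

Let $u_0=1_\Sigma$, $\mu=\lambda-\sigma^2$ and $U=\sqrt a\,(u_0+W)$ with $W=\Pi W$. The equation reads
\begin{equation}\label{LS}
W=-aP^{-1}\Pi(u_0+W)^3,\qquad a\,[(u_0+W)^3](k_1)=\mu .
\end{equation}
A nonzero sum of two unit vectors determines them. Hence $u_0^2$ takes the value $2q$ at $0$, $1$ at $2k_j$, and $2$ at $k_i+k_j$ for $k_i\ne\pm k_j$. Also $u_0^3(k_1)=\lambda_2:=3(2q-1)$. So (\ref{LS}) has a unique solution in formal power series in $p-p_*$ without constant term, and
\[
\mu=\lambda_2a+O(a^2),\qquad V=3au_0^2+O(a^2).
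\]
The terms in $a^i$ of $W$ and $V$ are supported in $B(0,2i+1)$ and $B(0,2i)$ respectively.

Let $\cC$ be a finite subset of a coset. A \emph{reduction of $H$ at $\cC$ with error $e$} consists of a matrix $S$ and finitely supported functions $\Phi_y$ $(y\in\cC)$, equal to $1_y$ on $\cC$, such that $H\Phi_y-\sum_{z\in\cC}S_{zy}1_z$ has $\ell^1$ norm at most $e$. Then for all bounded $u$,
\begin{equation}\label{pair}
\Big|\sum_{z\in\cC}S_{zy}u(z)-\langle\Phi_y,Hu\rangle\Big|\le e\|u\|_\infty .
\end{equation}
If $\cC$ is the whole zero set of $P_*$ in its coset, the Neumann series gives a \emph{formal reduction} of $H(\eta)$, with
\begin{equation}\label{schur}
S(\eta,p)=\big(H(\eta)-VP^{-1}V+VP^{-1}VP^{-1}V-\cdots\big)\big|_{\cC\times\cC}.
\end{equation}
Here $P^{-1}$ stands for $1_{\cC^c}/P(\cdot+\eta)$. Each Taylor coefficient of $\Phi_y$ in $p-p_*$ is finitely supported and analytic near $\eta=0$.

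Take $\cC=\Sigma$. Let $\cT$ be the $d$-dimensional space of restrictions to $\Sigma$ of additive maps $\psi:\Gamma\to\R$. Multiplication by $\psi$ is a derivation, so $H(\psi U)=\psi F(U,p)$. Therefore
\begin{equation}\label{sym}
S^t=S,\qquad S(-\eta)_{-z,-y}=S(\eta)_{zy},\qquad S(0)\cT=0 .
\end{equation}
Split $\R^\Sigma$ into even and odd vectors, with bases $(1_{k_j}\pm1_{-k_j})/\sqrt2$, $1\le j\le q$. The elements of $\cT$ are odd. By (\ref{sym}) the blocks $S^{ee},S^{oo}$ are even in $\eta$, and $S^{eo}$ is odd. For $\eta=r\omega$, with $\omega$ a real unit vector, we may thus divide both the rows and the columns belonging to $\cT$ by $r$. Hence (\ref{sym}) implies that
\[
\cD(r,\omega,p):=r^{-2d}\det S(r\omega,p)
\]
has no pole at $r=0$.

\subsection{Structure of the reduced matrices}

\begin{lemma}\label{nondeg}
Restrict $p$ to either of the axes $\sigma=\sigma_*$, $\lambda=\lambda_*$, with coordinate $t$ vanishing at $p_*$. The following formal series in $t$ are nonzero:

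(i) $\det S(0,\cdot)$, for the coset of any zero $\theta_0\in\R^2\setminus\Sigma$ of $P_*$;

(ii) $\cD(0,\omega,\cdot)$, for every $\omega$.
\end{lemma}

\begin{proof}
Note that $a$ is a nonzero series on both axes.

(i) The set $\cC$ is finite by Lemma \ref{circles}. It lies in the closed unit disc and misses $\Gamma$. So no two of its points differ by $2k_j$, and no two of its points on the unit circle differ by $k_i+k_j\ne0$. Thus $3u_0^2$ acts on $\cC$ as $6qI+6\mathsf E$, where $\mathsf E$ is an integer matrix whose block on the unit circle is zero.

If $\sigma=\sigma_*$ or $\rho=1$, then $P=-\mu$ on $\cC$. Hence $S=3a(I+2\mathsf E)+O(a^2)$, and $\det(I+2\mathsf E)$ is odd. In the remaining case $P=\rho\mu+O(\mu^2)$ on $\cC'=\cC\cap\{\theta^2=\rho\}$, so
\[
S=a\big(3I+6\mathsf E+(1+\rho)\lambda_21_{\cC'}\big)+O(a^2).
\]
The determinant of the bracket is an integer polynomial in $\rho$ with leading coefficient $\lambda_2^{|\cC'|}3^{|\cC\setminus\cC'|}$. It does not vanish, since $\rho$ is transcendental.

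(ii) Put $\alpha=2\sigma(1+\sigma)$, $\beta=(1+\sigma)^2$, $y_j=2k_j\cdot\omega$ and $Y=\operatorname{diag}(y_1,\dots,y_q)$. Let $J$ be the $q\times q$ matrix of ones. Since $P(k_j+r\omega)=-\mu+r\alpha y_j+r^2(\alpha+\beta y_j^2)+O(r^3)$, we get
\begin{equation}\label{blocks}
\begin{aligned}
S^{ee}&=6a(2J-I+O(a))+O(r^2),\\
S^{eo}&=r(\alpha Y+O(a^2))+O(r^3),\\
S^{oo}&=S^{oo}(0)+r^2(\alpha I+\beta Y^2+a^2\Xi)+O(r^4),
\end{aligned}
\end{equation}
for some matrix series $\Xi$. Consequently $\cD(0,\omega,p)$ is the product of three determinants. The first is $\det S^{ee}(0)\ne0$. The second is that of $S^{oo}(0)$ on the odd vectors orthogonal to $\cT$. The third is that of the quadratic form on $\cT$ given by
\[
\mathcal K=\alpha I+\beta Y^2+a^2\Xi+\frac{\alpha^2}{6a}\,Y\Big(I-\frac{2J}{2q-1}+O(a)\Big)Y+O(\alpha a)+O(a^3).
\]

\emph{The second determinant.} Give $U$ arbitrary values $z_k$ on $\Sigma$, solve $\Pi F(U,p)=0$ formally, and insert the result in the energy $\frac12\sum P(k)U(k)U(-k)+\frac14U^4(0)$. We obtain a series $\sum c_m(p)z^m$. It runs over the \emph{relations} $m\in\mathbb N^\Sigma$, defined by $\sum m_kk=0$ and $|m|$ even.

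For $|m|\ge4$, the coefficient $c_m$ is a sum, with positive rational weights, over trees with vertices of valence four and leaves labelled by $m$. Each of the $|m|/2-2$ internal edges contributes $-1/P(k)$, where $k$ is the sum of the leaves on one side. Trees in which some such $k$ lies in $\Sigma$ are omitted.

The point $z_k\equiv\sqrt a$ is critical, with Hessian $(S(0)_{-k,k'})$. Differentiating twice along $z_k=\sqrt a\,e^{\tau\psi_k}$, with $\psi$ odd, gives
\[
-a\langle\psi,S(0)\psi\rangle=\sum_mc_ma^{|m|/2}(m\cdot\psi)^2 .
\]
The common kernel of the forms $\psi\mapsto m\cdot\psi$ is $\cT$. By the Cauchy--Binet formula, the determinant modulo $\cT$ is, in a rational basis,
\[
\sum_{\mathcal F}\Delta_{\mathcal F}^2\prod_{m\in\mathcal F}c_ma^{|m|/2}.
\]
Here $\mathcal F$ runs over the sets of $q-d$ relations with independent forms, and $\Delta_{\mathcal F}\in\mathbb Q\setminus\{0\}$.

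Let $\mathcal F$ minimize $\sum|m|$. Then no tree is omitted for $m\in\mathcal F$. Otherwise, cutting the offending edge would write the form of $m$ as the sum of the forms of two shorter relations, and one of them could replace $m$. So for $\rho=1$ the number $c_m(p_*)$ is nonzero with sign $(-1)^{|m|/2}$, and all minimizing $\mathcal F$ contribute with the same sign. In general the coefficient of the lowest power of $a$ at $p_*$ is a power of $1+\sigma_*$ times a rational function of $\rho$ with algebraic coefficients. This function is nonzero at $1$, hence at every transcendental $\rho$.

\emph{The third determinant.} Up to a nonzero scalar factor,
\[
\mathcal K=Y(I-\vartheta J+O(t))Y+t^n(\Xi'+O(t)),
\]
with the following data; $\Xi'$ is given up to a nonzero constant.
\[
\begin{array}{l|ccc}
&\vartheta&n&\Xi'\\\hline
\lambda_*=0,\ \text{axis }\sigma=0&0&2&\Xi(p_*)\\
\lambda_*=0,\ \text{axis }\lambda=0&4/(4q-3)&1&I\\
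\lambda_*>0,\ \text{either axis}&2/(2q-1)&1&I
\end{array}
\]
The second line uses $\alpha^2/(6a)=-2(2q-1)+O(\sigma)$. In all cases $\vartheta(q-1)<1$ and $\vartheta q\ne1$. At most one of $y_1,\dots,y_q$ vanishes.

Suppose that $q$ has an odd prime factor $l$. Each $k_j$ is a vertex of a regular $l$-gon in $\Sigma$, over which every element of $\cT$ sums to zero. So $\cT$ contains no basis vector, and $Y$ is injective on $\cT$. We claim that
\begin{equation}\label{cheb}
\langle w,Jw\rangle\le(q-1)|w|^2\qquad(w\in Y\cT).
\end{equation}
By continuity we may assume that $Y$ is invertible. Fix one $l$-gon. Let $\xi\in\R^q$ have the entry $1/(2k\cdot\omega)$ in place $j$ if $k=\pm k_j$ is a vertex, and $0$ elsewhere. Then $w\perp\xi$. The $l$ numbers $k\cdot\omega$ are the roots of the Chebyshev polynomial $T_l$ minus a constant. This polynomial has no quadratic term, so $(\sum\xi_j)^2=|\xi|^2$. The projection of $(1,\dots,1)$ on $\xi^\perp$ therefore has squared norm $q-1$, which proves (\ref{cheb}). Hence $Y(I-\vartheta J)Y$ is positive definite on $\cT$.

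Suppose that $q$ is a power of $2$, so that $\cT=\R^q$. The matrix $I-\vartheta J$ and its principal submatrices of size $q-1$ are invertible. We are done if $Y$ is invertible. Otherwise we may assume $y_1=0$ by symmetry. The determinant is then a nonzero multiple of $t^n\Xi'_{11}$, plus $O(t^{n+1})$. It remains to see that $\Xi_{11}(p_*)\ne0$ when $\lambda_*=0$, which is checked in Appendix \ref{zig}.
\end{proof}

Next we let $p=p_*+\ep^2\mathbf e$, with $\mathbf e=(1,0)$ if $\lambda_*=0$ and $\mathbf e=(0,-1)$ otherwise. Then $a$ is $\ep^2$ times a series with positive constant term. For $\varrho\in\{1,\rho\}$, use coordinates $(z,s)$ defined by
\[
\theta_1+i\theta_2=z,\qquad\theta_1-i\theta_2=(\varrho+s)/z .
\]
For $k\ne0$, the function $P_*(\theta+k)|_{s=0}$ is a nonzero element of $\C(z)$. So (\ref{schur}), taken at the single point $\theta$, defines $f\in\C(z)[[s,\ep]]$ with $f=P(\theta)+6qa+O(a^2)$. If $\lambda_*=0$ this is $s^2+3a+O(a^2)$. Otherwise $P_*$ has a simple zero at $s=0$. By Hensel's lemma,
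\[
f=f_0\prod_i(s-s_i),
\]
with one or two roots $s_i\in\ep\,\C(z)[[\ep]]$, and with $f_0|_{s=\ep=0}$ a nonzero constant.

\begin{lemma}\label{nonalg}
The monomials in $\theta$, evaluated at $s=s_i(z,\ep)$, are linearly independent over $\C((\ep))$.
\end{lemma}

\begin{proof}
Otherwise some $\mathcal R\in\C[[\ep]][\theta]$ vanishes at $s=s_i$, and $\mathcal R|_{\ep=0}=s^e\mathcal R_1(z,s)$ with $\mathcal R_1(\cdot,0)\not\equiv0$. Choose an integer $n\ge2$ such that $\mathcal R_1\ne0$ at $\theta_*=(-n,i\sqrt{n^2-\varrho})$. This point has coordinates $(z_*,0)$.

If $P_*(\theta_*+k)=0$ with $k\in\Gamma$, then $k$ is real and $k(k-2n)\in\{0,\pm(1-\rho)\}$. Hence $k=0$ or $k=2n$. The formal reduction at these two points is a $2\times2$ matrix $S$ over $\mathcal O=\C[[z-z_*,s,\ep]]$, and $f=S_{11}-S_{12}^2/S_{22}$.

We claim that $S_{12}$ is $\ep^{2n}$ times a unit. Because of the supports, it is divisible by $a^n$. At that order only the terms $a^l$ of $V(2lk_1)$, $l\ge1$, contribute to (\ref{schur}). Since $P_*(3k_1),P_*(5k_1),\dots$ are positive, induction in (\ref{LS}) shows that these terms have sign $(-1)^{l-1}$. At the intermediate points we have $(\theta_*+2lk_1)^2=\varrho-4l(n-l)\le-3$, so $P_*>0$. All contributions thus have sign $(-1)^{n-1}$, which proves the claim.

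Let $\mathcal A\subset\C((z-z_*))[[\ep]]$ be the image of $\mathcal O$ under $s\mapsto s_i$. By Weierstrass division by $\mathcal R$, it is a finite extension of $\C[[z-z_*,\ep]]$. So it is a Noetherian local domain of dimension two. In $\mathcal A$ we have $S_{11}S_{22}=S_{12}^2$. A prime ideal containing the nonunit $S_{22}$ therefore contains $\ep$. It then contains $s$, because $\mathcal R=0$, and $z-z_*$, because $S_{22}(z,0,0)\not\equiv0$. So it is the maximal ideal, which contradicts Krull's principal ideal theorem.
\end{proof}

\subsection{Formulation of the problem}\label{form}

There are arbitrarily large $N$ such that
\begin{equation}\label{dio}
|P_*(k)|\ge N^{-6d}\qquad\text{on }B(0,N)\setminus\Sigma .
\end{equation}
Indeed, distinct values of $|k|^2$ on $B(0,N)$ differ by at least $(2N^2)^{-d}$. For $\rho=1$ this gives (\ref{dio}) for all large real $N$. For transcendental $\rho$, suppose that one of these values is within $N^{-3d}$ of $\rho$ for every large integer $N$. That value is then independent of $N$ and equals $\rho$, which is impossible.

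Take such an $N$, and set
\[
\nu=N^{-K},\qquad M_2=N/2,\qquad M_{j+1}=M_j^A\quad(j\ge-1).
\]
Let $Q_0$ be the square with centre $p_*+\nu\mathbf e$ and side $\nu^{n_*}$. All squares are half-open, with sides parallel to the axes.

The constants are fixed in this order. First come $A\ge1000$ (Lemma \ref{count}) and $n_*\ge2$, $c_1\in(0,1)$ (Lemma \ref{first}), which depend only on $q$ and $p_*$. Then $K$ is taken large, and finally $N$. Constants $C,c$ do not depend on $N$ or $j$. Every $M_j$ is at least a fixed positive power of $1/\nu$.

Let $h=N^{-7d-4}$, so that $\nu\le h^2$. For complex $|p-p_*|<h$, system (\ref{LS}) with $W$ truncated to $B(0,N)$ is solved by contraction in $|\cdot|_3$, by (\ref{dio}). This gives a rotation invariant $U^0=\sqrt a(u_0+W)$, with $a,W$ holomorphic in $p$, and
\[
|W|_3\le CN^{6d}|\mu|,\qquad|V^0|_3\le C|\mu|,\qquad|F(U^0,p)|_2\le e^{-\sqrt N},
\]
where $V^0=3(U^0)^2$. For $|\eta|<h$, the Neumann series in $B(0,N)$ gives a holomorphic reduction $(\Phi^0,S^0)$ at $\Sigma$, with error $e^{-\sqrt N}$ and $|\Phi^0_y|_3\le2$. It satisfies (\ref{sym}) exactly, since truncation commutes with multiplication by $\psi$. The columns of $S^0(0)$ sum to $2\mu+O(N^{6d}\mu^2)$, and $\mu\ge c\nu$ on $Q_0$.

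The Taylor coefficients of these objects at $p_*$ agree with the formal ones up to any fixed order, once $N$ is large. By Cauchy's estimates and $\nu\le h^2$, on $Q_0$ the formal series truncated at order $n$ approximate them within $C_n\nu^{n+1}$.

By Lemma \ref{nondeg} and compactness, there are $l_*\ge1$ and $c_*>0$ with the following property. For each $\omega$ and each $t\in\{\lambda,\sigma\}$, some $l\le l_*$ satisfies $|\partial_t^l\cD(0,\omega,p_*)|\ge3c_*$. The function $\cD^0$ built from $S^0$ is bounded by $Ch^{-2d}$. So for large $K$,
\begin{equation}\label{flat}
|\partial_t^l\cD^0(r,\omega,p)|\ge2c_*\qquad(|r|\le\nu,\ p\in Q_0).
\end{equation}
We shall use such bounds through an elementary fact. If a real function satisfies $|\varphi^{(l)}|\ge c$ on an interval, then for small $\varepsilon$ the set $\{|\varphi|<\varepsilon\}$ is covered by $C$ intervals of length $C\varepsilon^{1/l}$. It is empty if $l=0$.

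\subsection{Regular points and approximate inverse}

In this subsection $M$ is large and $|V|_1\le1$. A point $x\in\C^2$ is \emph{$M$-regular} if, for all bounded $u$ on $x+\Gamma$,
\begin{equation}\label{reg}
|u(x)|\le e^{M^{0.3}}\max_{B(x,M)}|Hu|+\Big(\frac14-\frac1M\Big)\|u\|_\infty .
\end{equation}
A point of $\Gamma$ is \emph{$M$-regular off $\Sigma$} if $\Sigma$ can be omitted from the maximum. Both properties persist when $M$ increases. The following facts are immediate.

\begin{itemize}
\item[(R1)] If $|P(x)|\ge\max(8|V|_0,e^{-M^{0.3}})$, then $x$ is $M$-regular, and only $Hu(x)$ is used.
\item[(R2)] If $x$ is $M$-regular for $H$, and $|(H-H')u|\le e^{-2M^{0.3}}\|u\|_\infty$ on $B(x,M)$, then $x$ is $(M+1)$-regular for $H'$. The same holds off $\Sigma$.
\item[(R3)] If $u$ is supported on at most $e^M$ points, all $M$-regular, then $\|Hu\|_2\ge e^{-M}\|u\|_2$.
\item[(R4)] Take a reduction at $\cC\ni x$ with error $e$, supported in $B(x,M)$. If $\|S^{-1}\|e\le1/8$ and $\|S^{-1}\|\max\|\Phi_y\|_{\ell^1}\le e^{M^{0.3}}$, then $x$ is $M$-regular, by (\ref{pair}). The norm of a matrix is here the sum of the moduli of its entries.
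\end{itemize}

\begin{lemma}\label{weight}
Let $1\le\gamma\le2$, $|V|_\gamma\le1$ and $\phi(r)=\min(rM^{-7},(\gamma-1/M)\sqrt r)$. Let $w>0$ be bounded, with $w(x)\le e^{\phi(N_{x-y})}w(y)$. If all points of $E$ are $M$-regular, then for bounded $u$
\[
\|wu\|_\infty\le\max\Big\{\sup_{E^c}w|u|,\ 4e^{M^{0.3}}\sup_{x\in E}\max_{B(x,M)}w|Hu|\Big\}.
\]
If they are regular off $\Sigma$, then $\Sigma$ can be omitted from the last maximum.
\end{lemma}

\begin{proof}
For $x\in E$, apply (\ref{reg}) to $u'=1_{B(x,M^6)}u$. We have $w(x)\|u'\|_\infty\le e^{1/M}\|wu\|_\infty$. On $B(x,M)$,
\[
w(x)|H(u-u')|\le\|wu\|_\infty\sup_{r>M^6}e^{\phi(r)-\gamma\sqrt r+2\sqrt M}\le e^{-M}\|wu\|_\infty .
\]
Thus $w(x)|u(x)|\le2e^{M^{0.3}}\max_{B(x,M)}w|Hu|+\frac12\|wu\|_\infty$, and the result follows.
\end{proof}

The function $\phi$ is increasing and subadditive, so the weights used below satisfy the hypothesis.

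\begin{lemma}\label{next}
Let $L\ge M^{100}$. Suppose that all but $L^{1/10}$ points of $B(x,L)$ are $M$-regular, and that $\|Hu\|_2\ge e^{-L^{1/4}}\|u\|_2$ for $u$ supported in $B(x,L)$. Then $x$ is $L$-regular.
\end{lemma}

\begin{proof}
Put $L'=L^{0.8}$. There is $R\in[3L',L-3L']$ such that all $y$ with $|N_{y-x}-R|\le2L'$ are $M$-regular. Let $u$ be bounded and $m=\max_{B(x,L)}|Hu|$. For $y$ in the shell $|N_{y-x}-R|\le L'$, apply Lemma \ref{weight} with $\gamma=1$, $E=B(y,L')$ and $w=e^{-\phi(N_{\cdot-y})}$. It gives
\[
|u(y)|\le m':=4e^{M^{0.3}}m+e^{-L^{0.4}/2}\|u\|_\infty .
\]
Let $\chi=1_{B(x,R)}$. Each term of $[V,\chi]u$ involves either a value of $u$ in the shell or a value $V(k)$ with $N_k>L'$. So $H\chi u=\chi Hu+[V,\chi]u$ has $\ell^1$ norm at most $CL^dm'$. Hence $|u(x)|\le CL^de^{L^{1/4}}m'$, which implies (\ref{reg}) at scale $L$.
\end{proof}

\begin{lemma}\label{inverse}
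Let $p$ and $V$ be real, with $V$ rotation invariant and $|V|_\gamma\le1$, $3/2\le\gamma\le2$. Let $M^{100}\le L\le e^M$, and suppose that all points of $B(0,L)\setminus\Sigma$ are $M$-regular off $\Sigma$. Put $\gamma'=\gamma-1/M$. There is a real operator $G$, commuting with the rotation, such that $Gf$ is supported in $B(0,L)\setminus\Sigma$ and
\[
|Gf|_{\gamma'}\le e^{M^8}|f|_{\gamma'},\qquad|\Pi(HGf-f)|_{\gamma-2/M}\le e^{-2L^{0.4}}|f|_{\gamma'} .
\]
\end{lemma}

\begin{proof}
Let $\tau=e^{-L^{0.45}}$. By selfadjointness, $G_\tau=(\Pi H\Pi+i\tau)^{-1}\Pi$ has norm at most $1/\tau$ on $\ell^2$. For $N_y\le L/10$, apply Lemma \ref{weight} to $u=G_\tau1_y$, with $E=B(0,L)\setminus\Sigma$ and
\[
w(x)=\min\big(e^{\phi(N_{x-y})},\ \tau e^{\phi((L-N_x)_+)}\big).
\]
We have $w|u|\le1$ outside $E$, and $\Pi Hu=\Pi1_y-i\tau u$. Hence $\|wu\|_\infty\le e^M$. For $N_x\le L/5$ the minimum is the first term, and $\phi(r)\ge\gamma'\sqrt r-M^7$. So, with $\chi=1_{B(0,L/10)}$ and now $u=G_\tau\chi f$,
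\[
|1_{B(0,L/5)}u|_{\gamma'}\le e^{M^8}|f|_{\gamma'},\qquad\|u\|_\infty\le|f|_0/\tau .
\]
These bounds give $|[V,\chi]u|_0\le CL^de^{M^8}\tau^{-1}e^{-\sqrt{L/10}}|f|_{\gamma'}$. Therefore
\[
\Pi(H\chi u-f)=-\Pi(1-\chi)f-i\tau\chi u+\Pi[V,\chi]u
\]
is at most $2\tau e^{M^8}|f|_{\gamma'}$ in the norm $|\cdot|_0$. It is at most $CL^4e^{M^8}|f|_{\gamma'}$ in the norm $|\cdot|_{\gamma'}$. H\"older's inequality gains a factor $\tau^{1/(2M)}$ in $|\cdot|_{\gamma-2/M}$. Take for $G$ the operator whose kernel is the real part of that of $\chi G_\tau\chi$.
\end{proof}

\subsection{First reduction of the problem}

Call $H$ \emph{admissible} if $p\in Q_0$, $|V|_1\le1$ and $|V-V^0(p)|_0\le\nu^{n_*}$. A \emph{section} of a square is its intersection with a horizontal or vertical line.

\begin{lemma}\label{first}
The constants $n_*,c_1$ can be chosen so that the following holds.

(i) For admissible $H$ and any curve $Z$, the points $\theta\in Z$ with $|\im\theta|\le1$ that are not $M_0$-regular form a set with $\fl\le\nu^{c_1}$.

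(ii) Let $V=V^0(p)$, $\theta\in\R^2$ and $\dist(\theta,\Sigma)\ge\nu^{n_*}$. On each section of $Q_0$, the point $\theta$ is $M_0$-regular for all $p$ outside a set of measure $C\nu^{n_*+1}$.
\end{lemma}

\begin{proof}
(i) Put $\ep=\sqrt\nu$. By (R1) we may assume $|P_*(\theta)|\le C\nu$. Then, for some $\varrho\in\{1,\rho\}$, we have $|s|\le C\ep$ and $z$ lies in a fixed compact annulus.

By Lemma \ref{nonalg}, the Wronskian in $z$ of the monomials of degree at most $D$, evaluated at $s=s_i$, is a nonzero series in $\ep$. Let $n_1$ bound its order for all $i$ and $\varrho$. Put $n=n_*=2n_1+3$, and let $\tilde s_i$ be $s_i$ truncated at order $n$.

Write $Z=\{\mathcal R=0\}$, with $\mathcal R$ of norm one. At a fixed generic $z_0$ the truncated Wronskian is at least $c\ep^{n_1}$ in modulus. So the same is true of some derivative, of bounded order, of $z\mapsto\mathcal R(z,\tilde s_i)$. This function is rational, with a fixed denominator and a numerator of bounded degree. The numerator thus has norm at least $c\ep^{n_1}$. Consequently, for a small $c'>0$,
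\[
|\mathcal R(z,\tilde s_i)|\ge\ep^{n_1+1}
\]
outside a bounded number of discs of radius $\ep^{c'}$.

Truncate the formal reduction at the single point $\theta$ at total degree $n$ in $(s,\ep)$. Remove discs of the same radius around the finitely many poles of its coefficients. If $c'$ is small, for the remaining $z$ we get a reduction of $H$ with error $O(\ep^n)$ and bounded $\Phi$, whose scalar $S$ satisfies $|S|\ge c\prod|s-\tilde s_i|-C\ep^n$. On $Z$ we have $|s-\tilde s_i|\ge c\ep^{n_1+1}$. So $|S|\ge c\ep^{n-1}$, and (R4) applies. The points above the removed discs lie in a bounded number of balls of radius $C\ep^{c'}$. Take $c_1=c'/3$.

(ii) By (R1) and compactness, it suffices to treat $\theta=\theta_0+\eta$ in a neighbourhood, independent of $N$, of each real zero $\theta_0$ of $P_*$. Truncate the formal reduction in the coset of $\theta_0$ at a large order $n$ in $p-p_*$. Its error is $O(\nu^n)$.

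Let $\varphi=\det S$ if $\theta_0\notin\Sigma$, and $\varphi=\cD$ otherwise; truncation preserves (\ref{sym}). By Lemma \ref{nondeg}, for small $\eta$ we have $|\partial_t^l\varphi|\ge c$ on the section, with $l\le l_0$ and $l_0\ge1$ independent of $n$. So outside a set of measure $C\nu^{n_*+1}$,
\[
|\det S|\ge\nu^{l_0(n_*+1)+2dn_*}.
\]
Choose $n$ larger than this exponent and apply (R4).
\end{proof}

\subsection{Counting the resonant points}

Let $H_j(\theta)$ be the restriction of $H$ to functions supported in $B(\theta,M_j)$, with values in $\ell^2(\theta+\Gamma)$. Let $\fs_j(\theta)$ be its least singular value. For $j\ge1$ put
\[
\delta_j=e^{-M_j^{1/20}},\qquad\mathcal B_j=\{\theta:\fs_j(\theta)<e^{-M_j^{1/4}}\}.
\]
Also put $\delta_0=\nu^{c_1}$, $b_1=\nu^{c_1/3}$, and $b_j=e^{-M_{j-2}}$ for $j\ge2$. The points of $\mathcal B_j$ with $|\im\theta|\le1$ satisfy $|\theta|\le2M_j$. For large $K$ we have
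\begin{equation}\label{small}
M_j^{d+4}b_j\ll1,\qquad M_j^d\delta_{j-1}\ll b_j^2\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{count}
If $A$ is large enough, every admissible $H$ has the following properties for all $j\ge1$.

$(C_j)$ For real $\theta$, all but $M_j^{1/10}$ points of $B(\theta,M_j)$ are $M_{j-2}$-regular, and $H_j(\theta)$ has at most $M_j^{1/10}$ singular values below $b_j$.

$(Z_j)$ In the strip $|\im\theta|\le e^{-2M_{j-2}}$, the points outside $\mathcal B_j$ are $M_j$-regular. The part of $\mathcal B_j$ in this strip meets each curve in a set with $\fm\le\delta_j$.
\end{lemma}

\begin{proof}
By (R1), the real points with $|P_*|\ge4b_1$ are $M_{-1}$-regular. Moreover $\|Hu\|_2\ge b_1\|u\|_2$ for $u$ supported on such points. The other real points are within $Cb_1^{1/2}$ of one of at most two circles. For large $K$, Lemma \ref{circles} gives $(C_1)$ and $(C_2)$. Lemma \ref{first}(i) serves as $(Z_0)$.

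\emph{$(C_j)$ and $(Z_{j-1})$ imply $(Z_j)$.} The first assertion follows from (R1) for $|\theta|>2M_j$, and from $(C_j)$, (R2) and Lemma \ref{next} otherwise.

Let $\Omega$ be a ball of radius $b_j^2$ centred at a point $\theta_0$ of $Z\cap\mathcal B_j$ in the strip. By (\ref{small}), Lemma \ref{psh} applies on $\Omega$ with $\mathsf A_0=H_j(\operatorname{Re}\theta_0)$ and yields a function $v$. Apply $(Z_{j-1})$ to the curves $Z+k$, $N_k\le M_j$. For $\theta\in Z\cap\Omega$ outside a set with $\fl\le CM_j^d\delta_{j-1}\ll b_j^2$, all points of $B(\theta,M_j)$ are $M_{j-1}$-regular. There $\fs_j\ge e^{-M_{j-1}}$ by (R3), so $v\ge-M_j^{1/8}$.

Now use Lemma \ref{cartan}(ii) with $T=X=M_j^{1/8}$. The part of $Z\cap\mathcal B_j$ within $cb_j^2$ of $\theta_0$ has $\fm\le C\exp(-cM_j^{1/16})$. Summing over $C(M_j/b_j^2)^4$ centres gives $(Z_j)$.

\emph{$(Z_j)$ implies $(C_{j+2})$.} For real $\theta$, the matrix $H_j^*H_j-e^{-2M_j^{1/4}}$ has size $O(M_j^d)$, and its entries are polynomials of degree at most $8$. So $\mathcal B=\mathcal B_j\cap\R^2$ is semialgebraic, described by the signs of the coefficients of the characteristic polynomial. Its boundary lies in the zero set $\mathcal X$ of the determinant, which is a nonzero polynomial. By $(Z_j)$ applied to lines, each point of $\mathcal B$ is within $\delta_j$ of $\mathcal X$.

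We use two known facts about a planar semialgebraic set described by at most $m\ge2$ polynomials of degree at most $m$. It has at most $m^C$ connected components \cite[Ch.~9]{Bo}. If it has dimension at most one and lies in $[0,1]^2$, it is covered by $m^{C(n)}$ maps $(0,1)\to\R^2$ of $C^n$ norm at most $C(n)$ (the Yomdin--Gromov lemma; see \cite{BN}).

Let $R=M_{j+2}$ and $n=(D+1)(D+2)/2$. Cover $\mathcal X\cap\{|\theta|\le3M_j\}$ by $M_j^C$ translates of such maps, and cut their domains into intervals of length at most $\zeta=R^{-1/20}$. Suppose that $n$ points $\theta+k^{(i)}$ of $B(\theta,R)$ lie within $\delta_j\le\zeta^n$ of the image of one interval. Consider
\[
\Delta=\det\Big((k^{(i)})^l\,(\overline{k^{(i)}})^{l'}\Big)_{i,\ l+l'\le D}\in\Gamma .
\]
Its length is at most $n!R^{Dn}$. It does not change when all the points are translated together, so we may move the first to $0$. Taylor expansion along the arc then gives $|\Delta|\le C\zeta^{n(n-1)/2}$. Since $(n-1)/40>Dd$, (\ref{liou}) forces $\Delta=0$. Hence all points of $B(\theta,R)$ within $\delta_j$ of this arc lie on one curve $Z$.

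The set $\mathcal B\cap Z$ has at most $M_j^C$ components. By $(Z_j)$ each has diameter at most $\delta_j<(2R)^{-d}$, so it contains at most one point of $B(\theta,R)$. Altogether
\[
\#\big(\mathcal B\cap B(\theta,R)\big)\le M_j^{C_1}R^{1/20},
\]
where $C_1$ depends only on $q$. This is at most $R^{1/10}$ if $A\ge20C_1$. The other points are $M_j$-regular, and (R3) bounds the number of small singular values.
\end{proof}

\section{Existence of the solutions}

\subsection{The iteration}

Put $e_j=e^{-M_j^{0.4}}$, $r_1=r_2=\nu^{n_*}$ and $\gamma_1=\gamma_2=2$. For $j\ge3$, choose $r_j$ between $\frac12e^{-M_{j-2}^{10}}$ and $e^{-M_{j-2}^{10}}$ with $r_{j-1}/r_j$ an integer. Put $\gamma_j=\gamma_{j-1}-2/(M_{j-2}+1)$, so that $\gamma_j\ge3/2$.

We define squares $Q$ of generation $j$, of side $r_j$. Each carries an approximate solution $U_Q(p)$, with differential $H_Q$. Generations $1$ and $2$ consist of $Q_0$, with $U^0$. For $j\ge3$, cut each square $Q^-$ of generation $j-1$ into squares $Q$ of side $r_j$, and let $Q^{--}$ be the square of generation $j-2$ containing $Q^-$. We keep $Q$ if it contains a point $p_0$ at which
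\begin{equation}\label{keep}
\text{all $k\in\Gamma$ with $2M_{j-1}<N_k\le2M_j$ are $M_{j-2}$-regular for $H_{Q^{--}}$.}
\end{equation}
Let $\widehat Q\subset\C^2$ be the $r_j$-neighbourhood of $Q$.

\begin{lemma}\label{iter}
There are $U_Q,\Phi_Q,S_Q$, holomorphic for $p\in\widehat Q$, $|\eta|<r_j$ and real for real arguments, such that:

(a) $U_Q$ is finitely supported and rotation invariant, and $|F(U_Q,p)|_{\gamma_j}\le e_j$;

(b) $(\Phi_Q,S_Q)$ is a reduction of $H_Q(\eta)$ at $\Sigma$ with error $e_j$, it satisfies (\ref{sym}), and $|\Phi_{Q,y}|_1\le\Lambda:=e^{M_{j-2}^9}$;

(c) $|U_Q-U_{Q^-}|_{\gamma_j}+\|S_Q-S_{Q^-}\|\le e_{j-1}^{1/2}$ for $j\ge3$;

(d) all points of $B(0,2M_j)\setminus\Sigma$ are $2M_{j-2}$-regular off $\Sigma$ for $H_Q(\eta)$.
\end{lemma}

\begin{proof}
For $j\le2$, use Section \ref{form} and (R1). Let $j\ge3$, $M=M_{j-2}+1$ and $U=U_{Q^-}$, and let $H_0$ be $H_{Q^-}$ at $p_0$. The numbers $M_j$, $\nu^{-1}$ and $r_{j-1}^{-1}$ are less than $\Lambda$, while $r_j$ and $e_{j-1}$ are less than any fixed power of $\Lambda^{-1}$.

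By (d) for $Q^-$, (\ref{keep}), (c) and (R2), all points of $B(0,2M_j)\setminus\Sigma$ are $M$-regular off $\Sigma$ for $H_0$. Let $G$ be given by Lemma \ref{inverse}, with $L=M_j$ and $\gamma=\gamma_{j-1}$.

Put $\Psi=u_0-GH_0u_0$ and $\mu'=(H_0\Psi)(k_1)$. Then $|H_0\Psi-\mu'u_0|_{\gamma_j}\le Ce_j^2$. By (\ref{pair}) with $u=\Psi$, the number $\mu'$ is within $\Lambda^Ce_{j-1}$ of a column sum of $S_{Q^-}(0)$. So $\mu'\ge c\nu$, by (c) and Section \ref{form}. For invariant $f$ define
\[
\tilde Gf=Gf+\frac{(f-H_0Gf)(k_1)}{\mu'}\,\Psi .
\]
Then $|\tilde Gf|_{\gamma'}\le\Lambda|f|_{\gamma'}$ and $|H_0\tilde Gf-f|_{\gamma_j}\le\Lambda e_j^2|f|_{\gamma'}$.

For $p\in\widehat Q$, consider
\[
f=-F(U,p)-(H_{Q^-}-H_0)\tilde Gf-3U(\tilde Gf)^2-(\tilde Gf)^3 .
\]
By Cauchy's estimate, the linear term has norm at most $\Lambda^Cr_j$. So the right side is a contraction of the invariant functions with $|f|_{\gamma'}\le2e_{j-1}$, and its fixed point is holomorphic in $p$. Set $U_Q=U+\tilde Gf$. Then $F(U_Q,p)=H_0\tilde Gf-f$, so
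\[
|F(U_Q,p)|_{\gamma_j}\le e_j^2,\qquad|U_Q-U|_{\gamma_j}\le2\Lambda e_{j-1}.
\]
This proves (a), and (d) follows from (R2).

For $y\in\Sigma$, solve $f_y=-\Pi[H_Q(\eta)1_y+(H_Q(\eta)-H_0)Gf_y]$ by a Neumann series. Set $\Phi_{Q,y}=1_y+Gf_y$ and $S_{zy}=(H_Q(\eta)\Phi_{Q,y})(z)$. This is a reduction with error $Ce_j^2$. It satisfies the second identity in (\ref{sym}), because $G$ commutes with $k\mapsto-k$.

Apply (\ref{pair}) with $u=\Phi_{Q,z}$, and at $\eta=0$ with $u=\psi U_Q$ for additive $\psi$. Since $|U_Q(k_1)|\ge c\sqrt\nu$, the other two identities hold up to $\Lambda^Ce_j^2$. Replace $S$ by its symmetric part. Then subtract $S(0)-\pi S(0)\pi$, where $\pi$ is the orthogonal projection with kernel $\cT$. The resulting matrix $S_Q$ satisfies (b). Finally, (\ref{pair}) for the reduction of $Q^-$, with $u=\Phi_{Q,z}$, gives $\|S_Q-S_{Q^-}\|\le\Lambda^Ce_{j-1}$. This proves (c).
\end{proof}

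By (c), all $H_Q$ are admissible for $p\in Q$, and the matrices $S_Q$ are uniformly bounded. Let $\cD_Q$ be the function $\cD$ built from $S_Q$. The maximum principle in $r$ and Cauchy's estimate in $p$ bound $\partial_t^l(\cD_Q-\cD_{Q^-})$ on $Q$ by $Cr_j^{-2d-l}e_{j-1}^{1/2}$. These bounds have a small sum over $j\ge3$. So (\ref{flat}) gives
\begin{equation}\label{flat2}
|\partial_t^l\cD_Q(r,\omega,p)|\ge c_*\qquad(|r|<r_j,\ p\in Q).
\end{equation}

\subsection{The excluded parameters}

\begin{lemma}\label{param}
Let $\mathcal I$ be a section of a square $Q$ of generation $j\ge1$, and let $\theta\in\R^2$ satisfy $\dist(\theta,\Sigma)\ge r_{j+1}$. The set of $p\in\mathcal I$ for which $\theta$ is not $M_j$-regular for $H_Q$ has $\fm\le\delta_j$.
\end{lemma}

\begin{proof}
We argue by induction. By (R1) we may assume that $\theta$ is bounded.

Suppose first that all points of $B(\theta,M_j)$ are at distance at least $r_j$ from $\Sigma$. Then they are all $(M_{j-1}+1)$-regular for $H_Q$, for $p\in\mathcal I$ outside a set of measure much less than $r':=b_j^2r_j$. For $j=1$ this follows from Lemma \ref{first}(ii) and (\ref{small}). For $j\ge2$ it follows from the induction hypothesis, (c) and (R2), since $M_j^d\delta_{j-1}\ll r'$.

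Let $p_1\in\mathcal I$. By $(C_j)$ at $p_1$ and Cauchy's estimate, Lemma \ref{psh} applies to $H_j(\theta)$ on the disc of radius $4r'$ around $p_1$ in the complexified line. If it yields a function $v$, then (R3) gives $v\ge-M_j^{1/8}$ at some point within $r'$ of $p_1$. Apply Lemma \ref{cartan}(i) with $T=X=M_j^{1/8}$, and sum over $Cb_j^{-2}$ discs. We find that $\theta\notin\mathcal B_j$ outside a set with $\fm\le\delta_j$. Then $\theta$ is $M_j$-regular by $(Z_j)$.

Otherwise $\theta=k+\eta$, with $N_k\le M_j+1$ and $|\eta|<r_j$. If $k\notin\Sigma$, use (d). If $k\in\Sigma$, then $|\eta|\ge r_{j+1}$. By (\ref{flat2}), we have $|\cD_Q|\ge e^{-M_j^{1/4}}$ outside $C$ intervals of length $C\exp(-M_j^{1/4}/l_*)$. Their union has $\fm\le\delta_j$. Outside it,
\[
\|S_Q^{-1}\|\le Cr_{j+1}^{-2d}e^{M_j^{1/4}}\le e^{2M_j^{1/4}} .
\]
Cutting $\Phi_Q$ off to $B(0,M_j/2)$ increases the error by at most $2\Lambda e^{-\sqrt{M_j/2}}\le e_j$. Now (R4) applies.
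\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Let $\mathcal G$ be the set of $p\in Q_0$ that lie in a square of every generation. For $p\in\mathcal G$, Lemma \ref{iter} shows that $U_Q(p)$ converges in $|\cdot|_1$ to a real invariant solution $U$ of $F(U,p)=0$, with
\begin{equation}\label{close}
|U-U^0(p)|_1\le2e_2^{1/2}.
\end{equation}
In particular $U(k_1)\ne0$, and we obtain a quasipattern of wave number $\sqrt{1+\sigma}$.

A point lost at step $j\ge3$ violates (\ref{keep}). The $k$ occurring there satisfy $\dist(k,\Sigma)\ge(3M_j)^{-d}\ge r_{j-1}$, if $K$ is large. So Lemma \ref{param} applies in generation $j-2$. On each section of $Q_0$, the set lost at step $j$ therefore has
\begin{equation}\label{loss}
\fm\le Cr_{j-2}^{-1}M_j^d\delta_{j-2}\le\delta_{j-2}^{1/2}.
\end{equation}
Thus \emph{every} section of $Q_0$ lies in $\mathcal G$ up to a set of measure $\delta:=2\delta_1^{1/2}\le\exp(-\nu^{-c})$.

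Let $\mathcal L$ be the projection of $Q_0$ on the $\lambda$ axis, and let $\sigma_0$ be the ordinate of the centre of $Q_0$. For every $\lambda\in\mathcal L$, the set of $\sigma$ with $(\lambda,\sigma)\in\mathcal G$ and $|\sigma-\sigma_0|<\delta$ has positive measure. Let $\mathcal E$ be the set of $\lambda\in\mathcal L$ for which no such $\sigma$ has $\sqrt{1+\sigma}\in\Gamma$.

We claim that $\fm(\mathcal E)=0$. Fix $j\ge3$. The group $\Gamma\cap\R$ is dense in $\R$, since $2\cos(\pi/q)$ is irrational. So in each row of the grid of mesh $r_j$ that meets the strip $|\sigma-\sigma_0|<\delta$, we can choose a horizontal line in this strip with $\sqrt{1+\sigma}\in\Gamma$. Every $\lambda\in\mathcal L$ is the abscissa of a point that lies on one of these lines and in a square of generation $j$. If $\lambda\in\mathcal E$, that point is lost at a later step. By (\ref{loss}),
\[
\fm(\mathcal E)\le r_j^{-1}\sum_{i>j}\delta_{i-2}^{1/2}\le4\exp\big(M_{j-2}^{10}-\tfrac12M_{j-1}^{1/20}\big).
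\]
The right side tends to $0$ as $j\to\infty$, which proves the claim.

Now take $\lambda_*=0$. Then $\sigma_0=0$, and every small $\nu$ is allowed. Each small dyadic interval $[t,2t]$ is covered by $O(t^{-n_*})$ intervals $\mathcal L$ with $\nu\in[t,2t]$. For each $\lambda$, fix such an interval and choose $(\lambda,\sigma)\in\mathcal G$ with $|\sigma|<\delta$. Take $\sigma=0$ when possible, and otherwise take $\sqrt{1+\sigma}\in\Gamma$ when possible. After decreasing $c$, this gives the bound on $\kappa_\lambda$ and assertions (i) and (ii) of Theorem \ref{T1}.

By (\ref{close}) and Cauchy's estimate, $|U_\lambda-U^0(\lambda,0)|_1$ is smaller than any power of $\lambda$. The function $\lambda^{-1/2}U^0(\lambda,0)$ is holomorphic and bounded in $|\cdot|_1$ for $|\lambda|<h$, where $h\ge\sqrt\nu$. Its Taylor coefficients of any fixed order are the $v_i$ once $\nu$ is small. This gives the asymptotic expansion and proves Theorem \ref{T1}.

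Finally, if $\lambda_*>0$ is transcendental, then $\mathcal L$ is a neighbourhood of $\lambda_*$. The interiors of all the intervals $\mathcal L$, including those obtained from $\lambda_*=0$, form the open set of Theorem \ref{T2}. Its complement in $(0,\infty)$ is countable. Countably many of these intervals cover it, and in each the set $\mathcal E$ has dimension zero. Theorem \ref{T2} follows. \qed

\appendix

\section{Proof of Lemma \ref{circles}}

Suppose that a circle passes through three points of $B(0,R)$. By Cramer's rule its centre is $\alpha/\beta$, with $\alpha,\beta\in\Gamma$ of length $O(R^3)$. For $k\in\Gamma$ on the circle, $\xi=\beta k-\alpha$ satisfies $\xi\bar\xi=\xi_0$, a fixed nonzero element of length $O(R^6)$. The ideal $(\xi)$ divides $(\xi_0)$, and it determines $\xi$ up to a factor in $\Sigma$. By the divisor bound, the circle contains $R^{o(1)}$ points of $\Gamma$. This proves the first assertion.

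Now consider the points $x+k\in B(x,R)$ within $R^{-C}$ of the fixed circle. They are $(2R)^{-d}$-separated, so for large $C$ no three are collinear. For any four of them, $\det(1,k,\bar k,|k|^2)$ is an element of $\Gamma$ of length $O(R^4)$. By translation invariance its modulus is $O(R^{-C})$, so it vanishes by (\ref{liou}). All these $k$ therefore lie on one circle, and the bound above applies.

\section{Proof of Lemma \ref{cartan}}

(i) We prove more: for fixed $0<\vartheta\le1$, the bound holds with $g^\vartheta$ in place of $g$. By dilation we may assume $r=1/4$. The Riesz representation and Harnack's inequality give a measure $\mu$ of mass at most $CT$ such that
\[
v(z)\ge-CT-\int\log^+\frac1{|z-\zeta|}\,d\mu(\zeta)\qquad(|z-z_0|<r).
\]
Consider the points $z$ for which $\mu\{|\zeta-z|<\varrho\}>Te^yg(\varrho)^\vartheta$ for some $\varrho\le1$. By Vitali's lemma they are covered by discs of diameters $\varrho_i$ with $\sum g(\varrho_i)^\vartheta\le Ce^{-y}$. At the other points the integral is at most
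\[
CT\int_0^\infty\min\big(1,e^{y-\vartheta\sqrt t}\big)\,dt\le CT(1+y^2).
\]
Take $y=c\sqrt X$. For bounded $X$ the assertion is trivial.

(ii) Rescale to $r=1$, $z_0=0$, and write $Z=\{\mathcal R=0\}$ with $\mathcal R$ of norm one. Such polynomials form a compact set. So there are unitary coordinates $(x,y)$ and radii $c'\le\varrho_1\le\varrho_2\le1/2$ such that $|\mathcal R|\ge c'$ for $|x|\le\varrho_1$, $|y|=\varrho_2$, where $c'$ depends only on $D$.

In this bidisc, $Z$ is given by the roots $y_i(x)$ of a monic polynomial of degree at most $D$ with bounded holomorphic coefficients. The function $\sum_iv(x,y_i(x))$ is subharmonic and is not larger than any of its terms. If $c$ is small, it is at least $-DT$ at some point of $|x|<\varrho_1/4$. Above a subset of that disc of diameter $\varrho$, the roots lie in $D$ sets of diameter $C\varrho^{1/D}$. Since $g(C\varrho^{1/D})\le C'g(\varrho)^{1/\sqrt D}$, the proof of (i) with $\vartheta=1/\sqrt D$ gives the result.

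\section{The coefficient $\Xi_{11}$}\label{zig}

Here $q$ is a power of $2$, $p_*=0$, $k_1=1$ and $\omega=(0,1)$. The vectors $k_1,\dots,k_q$ are independent over $\mathbb Q$. With $s=|k|^2-1$, the coefficient of $r^2$ in $1/P_*(k+r\omega)$ is
\[
\xi(k)=\frac{12(k\cdot\omega)^2}{s^4}-\frac2{s^3}.
\]
By (\ref{schur}), $\Xi_{11}=-\frac92\sum_{k\notin\Sigma}c_k^2\,\xi(k)$, where $c=u_0^2*(1_{k_1}-1_{-k_1})$. Up to $k\mapsto-k$, three kinds of points contribute. Below, $u,v\in\Sigma\setminus\{\pm1\}$.

\emph{The points $1\pm w$, with $w=u+v\ne0$.} The two have equal weights. Write $w=(w_1,w_2)$ with $0\le w_1\le2$, and $s_\pm=|w|^2\pm2w_1\ne0$. If $s_-<0$, then $|s_-|<s_+$, so $\xi(1+w)+\xi(1-w)>0$. If $s_->0$, then $s_-\le w_2^2$. So $\xi(1-w)\ge10s_-^{-3}\ge10s_+^{-3}$, and the sum is again positive.

\emph{The points $2\pm u$, with $c_k=2$.} For $x=\operatorname{Re}u\in[0,1)$,
\[
\xi(2+u)+\xi(2-u)=\frac1{64}\Big(\frac{1-3x}{(1+x)^3}+\frac{1+3x}{(1-x)^3}\Big)\ge\frac1{32(1+x)^3}>\frac1{256}.
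\]

\emph{The point $3$, with $c_k=1$.} Here $\xi(3)=-1/256$.

The total is positive, so $\Xi_{11}<0$.

\end{document}
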